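\documentclass[11pt,amsmath,amssymb,aps,nofootinbib,prd,preprint]{revtex4-2}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\scri{\mathcal{I}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\Q{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\Lie{\mathcal{L}}
\def\w{\omega}
\def\ve{\varepsilon}
\def\harm{\text{harm}}
\def\lf{\text{log-free}}

\begin{document}

\title{Peeling violation to all orders in classical gravitational scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading peeling-violating component of the Weyl tensor in a scattering spacetime was recently expressed in terms of incoming momenta. We extend this result to every order in the large-distance expansion. For each $k\geq 2$ we obtain the coefficient of $\log^k r/r^{k+3}$, the highest logarithm at that order, at future and past null infinity. The coefficients are exact in Newton's constant and depend only on incoming momenta. They follow from a resummed formula for the Weyl tensor that also retains impact parameters and spins. The derivation uses Einstein's equations and polyhomogeneous asymptotic expansions, with no input from soft theorems. Its second-order step establishes the matching conditions at spatial infinity conjectured by Boschetti and Campiglia. For two bodies the future and past coefficients are proportional, and the future ones vanish precisely when the relative speed is half the speed of light.
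\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The peeling property requires the Weyl scalar $\Psi_0$ to decay as $r^{-5}$ at future null infinity \cite{sachs,NP}. Scattering spacetimes do not comply: Damour found an $r^{-4}$ term in the Newtonian limit \cite{damour}, and related effects have been studied in \cite{christo,kehrberger}. The appropriate expansions are polyhomogeneous, with powers of $\log r$ at each order in $1/r$ \cite{winicour,CMS,kroon,GLZ}. The field equations near null infinity fix neither the coefficients of the highest logarithms nor how many logarithms occur. This information has to come from the scattering data.

Boschetti and Campiglia \cite{BC} obtained the first of these coefficients, that of $r^{-4}$, for arbitrary relativistic scattering. They combined the matching conditions of \cite{BC2} with the tail formula of \cite{sahoosen,SSS}, found that outgoing data cancel, and conjectured a new matching condition at spatial infinity to explain this. Comp\`ere and Robert derived conservation and flux-balance laws at the same order \cite{CR}. Comp\`ere, Fontaine, Liu and Nguyen \cite{CFLN} obtained towers of matching relations at $O(G)$ and for the matter-induced logarithms at $O(G^2)$, and computed the nonlinear drag in the logarithmic soft theorem. At higher orders, work has concentrated on the $1/r$ waveform. All-order tail formulas were conjectured in \cite{ADH,KKMSS}, and Fontaine \cite{fontaine} reproduced their high harmonics by iterating one particular interaction. As far as we know, the higher powers of $\log r$ have not been determined.

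In this paper we determine them. Let the incoming bodies follow the trajectories $\tau V_i+c_i^-\log|\tau|+b_i$, let $P$ be the total momentum, and let $W_i(x)$ be the linearized Weyl tensor of body $i$ moving freely through the origin. We show that at order $G^k$ the Weyl tensor near the past end of $\scri^+$ contains at most $k-1$ logarithms, and that the terms proportional to $G^k\log^{k-1}r$, $k\geq2$, sum to
\be \label{intro1}
2G\sum_i\int_0^{\log r}\! ds\; P\cdot\partial\, W_i(x-b_i-s\,c_i^+),\qquad c_i^+=c_i^--4GP .
\ee
Each body thus contributes the field of a segment of dipoles whose length grows as $\log r$. The lowest term of \eqref{intro1} gives the result of \cite{BC}. The remaining ones give
\be \label{intro2}
\Psi_0\big|_{\scri^+}=\frac{\psi_1^+}{r^4}+\sum_{k\geq2}\frac{\psi_k^+\log^k r+\text{lower powers of }\log r}{r^{k+3}},
\ee
with all $\psi_k^+$ in closed form, Eq.~\eqref{psik}. The first new coefficient, which itself violates the $r^{-5}$ bound, is
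\be \label{intro3}
\psi_2^+=-12G^2\sum_i \frac{m_i\, j_i(P)\,j_i(c_i^+)}{(-V_i\cdot n)^5},\qquad
j_i(b):=(V_i\cdot n)(\ve\cdot b)-(V_i\cdot\ve)(n\cdot b),
\ee
where $n$ is the null direction of observation and $\ve$ its polarization vector. We also obtain the corresponding formulas at $\scri^-$.

The derivation has three steps. A change of the length scale in the logarithms acts as a shift of the $b_i$, which relates every order in $G$ to the second. A parity argument then solves the second-order problem. Finally, the Bondi equations separate $\log r$ from $\log|u|$. The first step is a renormalization group argument of the kind used for radiative multipoles in \cite{GR}. For the second we borrow from \cite{CR} the use of antipodal parity to discard quadratic sources, and from \cite{CFLN} the use of multipole solutions to cross spatial infinity. As in \cite{BC,BC2,CR}, we work with formal asymptotic expansions and do not prove the existence of spacetimes that realize them.

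\subsection*{Outline}
Section \ref{setupsec} states the assumptions and describes the incoming data. Sections \ref{flowsec}, \ref{matchsec} and \ref{resumsec} carry out the three steps. In section \ref{coefsec} we evaluate the coefficients, specialize to two bodies and perform two independent checks. Section \ref{discsec} discusses what remains open. Appendices \ref{waveapp} and \ref{bondiapp} prove the properties of the wave equation and of the Bondi equations that are used in the text.

\section{Asymptotic expansions} \label{setupsec}

We use mostly plus signature and the Bondi coordinates of \cite{BC}, in which $r\to\pm\infty$ at $\scri^\pm$ and $u$ is retarded/advanced time. Tensors are described by their components in the Cartesian coordinates
\be \label{cart}
x^\mu=r\,n^\mu+u\,t^\mu,\qquad n^\mu=(1,\hat n),\qquad t^\mu=(1,\vec 0).
\ee
With $q_{AB}$ the unit sphere metric and $\ve^\mu=\partial_z n^\mu/\sqrt{q_{z\bar z}}$, we define
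\be
\Psi:=-W_{\mu\nu\rho\sigma}\,n^\mu\ve^\nu n^\rho\ve^\sigma .
\ee
This is $\Psi_0$ at $\scri^+$ and $4\bar\Psi_4$ at $\scri^-$. Corrections to the tetrad add a power of $G$ without adding a logarithm at the order where they first enter, and do not affect the highest logarithms.

Spatial infinity meets $\scri^+$ at $u\to-\infty$ and $\scri^-$ at $u\to+\infty$. We call these the future and past corners, and write $f^\pm$ for the expansions of a field $f$ there. They consist of terms
\be
u^a\,r^{-j}\,L_u^l\,L_r^m,\qquad L_u:=\log|u|,\quad L_r:=\log|r|,
\ee
times functions on the sphere. We call $l+m$ the \emph{degree} of the term. A series is \emph{regular} if it has no logarithms and no negative powers of $u$.

Our assumptions are the all-order version of the framework of \cite{CGW,BC2}:
\begin{enumerate}
\item[(a)] Near past timelike infinity and near spatial infinity, $g-\eta$ has an expansion in powers of $1/\rho$, where $\rho=|x^2|^{1/2}$. The coefficients depend on $x/\rho$ and are polynomial in $\log\rho$.
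\item[(b)] Near $\scri^\pm$ the metric is a vacuum Bondi metric with finite shear, and has an expansion in $1/r$ with coefficients polynomial in $L_r$. At the ends of $\scri^\pm$ that border the regions in (a), the coefficients have expansions in integer powers of $u$, polynomial in $L_u$, and the shear has a finite limit.
\item[(c)] Neighboring expansions are related by coordinate changes of the same polyhomogeneous type.
\item[(d)] The expansions are uniquely determined by the incoming data, as power series in $G$.
\end{enumerate}
No bound on the number of logarithms is assumed. We write $W=\sum_k W^{(k)}$ with $W^{(k)}\propto G^k$. A term of homogeneity $-d$ in the metric, or $-d-2$ in the Weyl tensor, is said to have \emph{dimension} $d$. Since each power of $G$ multiplies a mass or a higher moment, $W^{(k)}$ only contains terms of dimension $d\geq k$.

\subsection{Incoming data}

The bodies $i=1,\dots,N$ are stationary in the remote past. They have masses $m_i$, distinct future-directed velocities $V_i$, and possibly spins and higher multipoles.\footnote{Our incoming momenta $m_iV_i$ have the opposite sign to those of \cite{BC}.} In the past radiative frame, where incoming null rays have no logarithmic deviation, the trajectories are
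\be \label{traj}
X_i(\tau)=\tau V_i+c_i^-\log|\tau|+b_i+o(1),\qquad \tau\to-\infty .
\ee
We refer to the $b_i$ as impact parameters. The log deviation vectors are known \cite{sahoosen,BC1}. Dropping a multiple of $V_i$, which only reparametrizes the worldline, they can be written as
\be \label{cminus}
c_i^-=G\sum_{j\neq i}m_j\,f_-(v_{ij})\,V_j,\qquad f_\pm(v):=\frac{(1\pm v)^2(1\mp2v)}{v^3},
\ee
where $v_{ij}$ is the relative speed. Note that $f_+=f_--4$. In the harmonic and future radiative frames the vectors are \cite{BC1}
\be \label{cframes}
c_i^{\harm}=c_i^--2GP,\qquad c_i^+=c_i^--4GP .
\ee

We also allow for an incoming burst of gravitational radiation of finite duration and without magnetic memory. It plays the role of the massless particles of \cite{BC}. We count its shear and its duration as $O(G)$, so that at first order it only changes the mass aspect and the constant shear. The burst is given the label $i=0$, a position $b_0$ on whose past light cone it is centered, and $c_0^-=0$. Its momentum is included in $P$, but it does not enter the sum \eqref{cminus}.

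\subsection{The field at first order}

Near spatial infinity the first-order Weyl tensor is
\be \label{W1}
W^{(1)}=\sum_iW_i(x-b_i),
\ee
understood as a series in the $b_i$. For a body, $W_i$ is built from derivatives of $1/R_i$, where $R_i^2=x^2+(V_i\cdot x)^2$. For the burst, $W_0$ is the dimension-one Beig-Schmidt solution whose mass aspect equals the jump across the burst \cite{CGW,BC2}. All these fields are regular at both corners. We call solutions of the flat wave equation with this property \emph{non-radiative}.

A linearized metric is fixed by its curvature up to gauge. We may therefore choose coordinates near spatial infinity in which $h^{(1)}$ is the sum of the de Donder fields of the bodies and of the parity-even Beig-Schmidt field of the burst. This is the harmonic log frame, and $h^{(1)}$ contains no $\log\rho$. Since $R_i=|r|\,(-V_i\cdot n)\,(1+\cdots)$, the two corner series differ only by a sign, and the same holds for the burst by parity:
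\be \label{odd1}
h^{(1)+}=-h^{(1)-},\qquad W^{(1)+}=-W^{(1)-}.
\ee

The Bondi coordinates at the corners are $x+\xi^\pm+O(G^2)$. By \eqref{odd1}, if $\xi^-$ brings the metric to Bondi form at the past corner, the series $-\xi^-$ does so at the future one. We tie the future Bondi frame to the past one by taking
\be \label{xiodd}
\xi^+=-\xi^-,
\ee
with the dimension-one part of $\xi^-$ a fixed function of the dimension-one data. Other choices differ by an $O(G)$ supertranslation, which does not change the highest logarithms.

\section{Running of the impact parameters} \label{flowsec}

Let $T_s$ add a constant $s$ to every logarithm of a length: $\log\rho$, $\log|\tau|$, $L_u$ and $L_r$. We denote its generator by $\partial_L$, so that $\partial_L=\partial_{L_u}+\partial_{L_r}$ at the corners. The operation $T_s$ preserves products and commutes with derivatives and with the passage between regions. It therefore maps formal solutions to formal solutions.

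Neither $h^{(1)}$ nor the first-order Bondi metric is changed by $T_s$. Hence $\partial_L\xi^\pm$ is a Killing vector that does not grow with distance, that is, a translation. It is the log translation from the harmonic frame to the radiative frames, and \eqref{cframes} gives
\be \label{dxi}
\partial_L\xi^\pm=\mp2GP .
\ee

By assumption (d), the image of a solution under $T_s$ is identified by its incoming data. The incoming shear is unchanged, and so are the masses, velocities and permanent multipoles, which are limits at $\tau\to-\infty$. From \eqref{traj} we read off $b_i\to b_i+s\,c_i^-$. This is the only change at relative order $G$.\footnote{Finite-size couplings of the bodies may run with the scale. Such running, like that of the radiative multipoles in \cite{GR}, starts at relative order $G^2$, and is allowed for in \eqref{flow}.}

At $\scri^+$ there is one more effect. According to \eqref{dxi}, $T_s$ changes $\xi^+-\xi^-$ by $-4GPs$. The transformed solution is thus described in a future frame where all positions are displaced by $-4GPs$ relative to the prescription \eqref{xiodd}. By translation covariance, this is equivalent to $b_i\to b_i+s\,c_i^+$. The corner series of the Bondi Weyl tensor therefore obey
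\be \label{flow}
\partial_LW^\pm=\big(\B^\pm+O(G^2)\big)W^\pm,\qquad \B^\pm:=\sum_ic_i^\pm\cdot\frac{\partial}{\partial b_i},
\ee
where the $O(G^2)$ term is a differential operator on the data.

The operators $\B^\pm$ are $O(G)$, so each application of $\partial_L$ lowers the order of $W$ on the right-hand side by at least one. Since $W^{(1)}$ has no logarithms, iterating \eqref{flow} gives
\be \label{iter}
\partial_L^{k-1}W^{(k)\pm}=(\B^\pm)^{k-1}W^{(1)\pm},\qquad
\partial_L^{k-2}W^{(k)\pm}=(\B^\pm)^{k-2}W^{(2)\pm}+\lf .
\ee

This already solves the problem at $\scri^-$. The news vanishes near the past corner, so the Bondi evolution equations make every coefficient a polynomial in $u$, and $L_u$ does not appear. Then $\partial_L=\partial_{L_r}$, and \eqref{iter} sums to
\be \label{pastW}
W^-\simeq\sum_iW_i^-(x-b_i-L_r\,c_i^-).
\ee
Here and below, $\simeq$ means that at each order $G^k$ the terms of degree $k-1$ agree and that there are no terms of higher degree.

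At $\scri^+$ both logarithms are present, and \eqref{flow} only controls their simultaneous shift. The next two sections supply the missing information.

\section{Matching at spatial infinity} \label{matchsec}

Consider a term $\log^m\!\rho\,f_p(x)$ near spatial infinity, with $f_p$ homogeneous of integer weight $p$. Define
\be
\Theta\big[\log^m\!\rho\,f_p\big](x):=(-1)^p\log^m\!\rho\;f_p(-x),
\ee
acting on each Cartesian component. This map preserves products and commutes with $\partial_\mu$ and $\partial_L$. Since $x\to-x$ is $(r,u)\to(-r,-u)$, it exchanges the two corner series,
\be
(\Theta f)^\pm=f^\mp .
\ee
Eq.~\eqref{odd1} expresses that $h^{(1)}$ is odd under $\Theta$.

We need two properties of the flat wave equation, proved in appendix \ref{waveapp}:
\begin{enumerate}
\item[(W1)] A solution is determined by its past corner series. Non-radiative solutions are odd.
\item[(W2)] If a solution $\phi$ is odd and $\partial_L\phi=2w$ with $w$ non-radiative, then $\phi^+=(L_u+L_r)\,w^++\lf$.
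\end{enumerate}

Suppose that the second-order Bondi Weyl tensor at the past corner is
\be \label{W2past}
W^{(2)-}=L_uF^-+L_rH^-+\lf ,
\ee
where $F^-+H^-$ is the past series of a non-radiative solution. We keep $F^-$ in order to include incoming tails in this section. We will show that $W^{(2)+}=L_uF^++L_rH^++\lf$, with
\be \label{match}
H^+=-F^-+2GP\cdot\partial\,W^{(1)+},\qquad F^+=-H^-+2GP\cdot\partial\,W^{(1)+}.
\ee

Let $\hat W^{(2)}$ be the second-order Weyl tensor in the coordinates chosen near spatial infinity. It is related to the Bondi one by
\be \label{gauge}
W^{(2)\pm}=\hat W^{(2)\pm}-\Lie_{\xi^\pm}W^{(1)\pm}.
\ee
In vacuum the Weyl tensor satisfies a wave equation of the form $\nabla^2W=W*W$ \cite{penrose}. At second order this reads
\be
\Box_\eta\hat W^{(2)}=\Q\big(h^{(1)},h^{(1)}\big),
\ee
with $\Q$ a constant-coefficient bilinear expression in $h^{(1)}$ and its derivatives. The source has no $\log\rho$, and it is even under $\Theta$ because $h^{(1)}$ is odd. Both
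\be
w:=\partial_L\hat W^{(2)}\qquad\text{and}\qquad\phi:=\hat W^{(2)}-\Theta\hat W^{(2)}
\ee
therefore solve the \emph{homogeneous} wave equation.

From \eqref{dxi}, \eqref{W2past} and \eqref{gauge}, the past series of $w$ is $F^-+H^-+2GP\cdot\partial W^{(1)-}$. By (W1), $w$ is non-radiative and odd, so that
\be \label{wplus}
w^+=-F^--H^-+2GP\cdot\partial\,W^{(1)+},\qquad \partial_L\phi=2w .
\ee
By \eqref{odd1} and \eqref{xiodd}, the Lie derivative in \eqref{gauge} is the same series at the two corners. It cancels in the difference, leaving $\phi^+=W^{(2)+}-W^{(2)-}$. Property (W2) now gives
\be
W^{(2)+}=W^{(2)-}+(L_u+L_r)\,w^++\lf ,
\ee
which together with \eqref{wplus} is \eqref{match}.

For the data of section \ref{setupsec}, Eq.~\eqref{pastW} gives $F^-=0$ and $H^-=-\sum_ic_i^-\cdot\partial W_i^-$. This is non-radiative, and \eqref{match} becomes
\be \label{FH}
F^+=-\sum_ic_i^{\harm}\cdot\partial\,W_i^+(x-b_i),\qquad H^+=2G\sum_iP\cdot\partial\,W_i^+(x-b_i).
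\ee

\subsection{Comparison with the Boschetti-Campiglia conditions}

The angular momentum aspect $\N_z$ appears in the Weyl tensor as $W_{rurz}=-G\N_z/r^3+\cdots$, up to log-free terms in the numerator. Let $\N_z^{\log r}$ and $\N_z^{\log u}$ be the coefficients of $L_r$ and $L_u$ in it. For the fall-offs of \cite{BC}, which allow incoming memory and tails, the dimension-two part of $\partial_LW^{(2)}$ is regular at both corners. The derivation above therefore applies, with the incoming tail counted as $O(G^2)$. The operator $P\cdot\partial$ acts by the translation law of the angular momentum aspect, and this component of \eqref{match} reads
\be \label{conj}
\N_z^{\log r}\big|_{\scri^\pm}=-\N_z^{\log u}\big|_{\partial_\pm\scri^\mp}+2G\,(n\cdot P\,\partial_z+3\,\partial_zn\cdot P)\,\M\big|_{\partial_+\scri^-},
\ee
where $\M$ is the mass aspect. These are the two conditions conjectured in \cite{BC}. Their sum was derived in \cite{BC2,CR}. The current version of \cite{CR} also contains a second relation, in the form of a flux-balance law with a nonlocal source.

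A body displaced by $b$ has $\N_z=\mp3\sqrt{q_{z\bar z}}\,m_i\,j_i(b)/\w_i^4$ at $\scri^\pm$, where $\w_i:=-V_i\cdot n$ and $j_i$ is defined in \eqref{intro3}. Without a burst, \eqref{pastW} and \eqref{FH} then give
\be \label{Nlog}
\N_z^{\log r}\big|_{\scri^-}=3\sqrt{q_{z\bar z}}\sum_i\frac{m_i\,j_i(c_i^-)}{\w_i^4},\qquad
\N_z^{\log r}\big|_{\scri^+}=6G\sqrt{q_{z\bar z}}\sum_i\frac{m_i\,j_i(P)}{\w_i^4}.
\ee
These agree with \cite{BC}, where the constraint $D^zp_{zz}=G\N_z^{\log r}$ is inverted to obtain the $r^{-4}$ coefficients $\psi_1^\pm=p_{zz}|_{\scri^\pm}/q_{z\bar z}$.

\section{Resummation at future null infinity} \label{resumsec}

Let $\cS_d$ be the set of corner series of degree at most $d$ whose degree-$d$ part has no negative powers of $u$. In appendix \ref{bondiapp} we prove two statements about the future corner. Both assume that the Bondi metric at order $G^j$ lies in $\cS_{j-1}$ for every $j<k$:
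\begin{enumerate}
\item[(B1)] $W^{(k)+}=A+B+(\text{terms of degree}\leq k-2)$, where $A$ is independent of $L_r$ and $B$ is independent of $L_u$.
\item[(B2)] If $W^{(k)+}\in\cS_{k-1}$, the Bondi metric at order $G^k$ lies in $\cS_{k-1}$.
\end{enumerate}

We proceed by induction on $k$. The tensor $W^{(1)+}$ is regular, so by (B2) the first-order metric lies in $\cS_0$. For $k\geq2$, apply $\partial_L^{k-2}$ to (B1). The terms of degree at most $k-2$ become log-free, and comparison with \eqref{iter} gives
\be
\partial_{L_u}^{k-2}A+\partial_{L_r}^{k-2}B=(\B^+)^{k-2}\big(L_uF^++L_rH^+\big)+\lf .
\ee
The dependences on $L_u$ and on $L_r$ can be integrated separately:
\be \label{Wk}
W^{(k)+}=\frac{(\B^+)^{k-2}}{(k-1)!}\Big(L_u^{k-1}F^++L_r^{k-1}H^+\Big)+(\text{terms of degree}\leq k-2).
\ee
The series \eqref{FH} are regular, so $W^{(k)+}\in\cS_{k-1}$, and (B2) closes the induction.

The exponential of $s\B^+$ shifts $b_i$ by $s\,c_i^+$. Summing \eqref{Wk} over $k$, we arrive at our main formula,
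\be \label{main}
\begin{aligned}
W^+\simeq\sum_i\bigg[W_i^+(x-b_i)&-\int_0^{L_u}\!ds\;c_i^{\harm}\cdot\partial\,W_i^+(x-b_i-s\,c_i^+)\\
&+2G\int_0^{L_r}\!ds\;P\cdot\partial\,W_i^+(x-b_i-s\,c_i^+)\bigg].
\end{aligned}
\ee
It holds for all components of the Weyl tensor and to all orders in $1/r$, in the impact parameters and in the multipoles of the bodies. In particular, it contains every logarithmic term at order $G^2$. No products of $L_u$ and $L_r$ occur among the highest logarithms.

\section{Peeling-violating coefficients} \label{coefsec}

Let us evaluate $\Psi$ on the monopole field of a body. In its rest frame the magnetic part of the Weyl tensor vanishes and $W_{0a0b}=-Gm_i\,\partial_a\partial_b(1/R_i)$. For a purely electric Weyl tensor, $\Psi=-2W_{0a0b}\,e^ae^b$, where $e^a=n^0\ve^a-\ve^0n^a$ is null. In covariant form,
\be
\Psi\big[W_i(x-b)\big]=6Gm_i\,\frac{j_i(x-b)^2}{R_i(x-b)^5}.
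\ee
Now $j_i(n)=0$, and $R_i(rn-b)^2=\w_i^2r^2-2r\,n\cdot b_\perp+b_\perp^2$ with $b_\perp=b+(V_i\cdot b)V_i$. The generating function of the Gegenbauer polynomials $C^{(5/2)}_k$ gives the corner series
\be \label{series}
\Psi\big[W_i^\pm(x-b)\big]=\pm Gm_i\sum_{k\geq2}\frac{\Phi^i_k(b-ut)}{r^{k+3}},
\ee
where
\be \label{Phi}
\Phi_k^i(b):=\frac{6\,j_i(b)^2}{\w_i^{k+3}}\;|b_\perp|^{k-2}\,C^{(5/2)}_{k-2}\!\left(\frac{n\cdot b_\perp}{\w_i\,|b_\perp|}\right)
\ee
is a homogeneous polynomial of degree $k$ in $b$.

Consider a term $u^a\log^m|r|/r^{k+3}$ in $\Psi$, with $m\geq k\geq 2$. It has dimension $k+1-a$, and by \eqref{pastW} and \eqref{main} it is of order at least $G^{m+1}$. Hence $a\leq k-m$. The only such term that does not decay at large $|u|$ has $m=k$ and $a=0$. It is of order exactly $G^{k+1}$, and no dimension is left for impact parameters or higher multipoles. In appendix \ref{bondiapp} we show that the coefficients with $m\geq k$ are independent of $u$. They thus equal their corner values along the whole of $\scri^\pm$, and those with $m>k$ vanish.

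This proves the form \eqref{intro2} and its analogue at $\scri^-$. Inserting \eqref{series} in \eqref{pastW} and \eqref{main}, we find for all $k\geq2$
\be \label{psik}
\boxed{\;\psi_k^-=-G\sum_im_i\,\Phi_k^i(c_i^-),\qquad
\psi_k^+=-\frac{2G^2}{k}\sum_im_i\;P\cdot\frac{\partial\Phi_k^i}{\partial b}(c_i^+).\;}
\ee
These expressions receive no corrections in $G$. An incoming burst leaves $\psi_k^-$ unchanged. It modifies $\psi_k^+$ through $P$, and through its own term in \eqref{main}, which integrates to $\frac12[W_0^+(x+4GPL_r)-W_0^+(x)]$ for $b_0=0$.

The case $k=2$ gives \eqref{intro3}. Eq.~\eqref{main} also fixes the $O(G^2)$ part of the single logarithm at this order. For spinless bodies and no burst, the $\log r$ terms at order $r^{-5}$ near the future corner are
\be \label{r5}
\Psi_0\supset-\frac{12G^2}{r^5}\sum_i\frac{m_i\,j_i(P)}{\w_i^5}\Big[j_i(c_i^+)\log^2r+\big(2j_i(b_i-ut)+O(G)\big)\log r\Big].
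\ee

\subsection{Two bodies}

For two bodies with relative speed $v$ and no burst, we have $c_1^\pm=Gm_2f_\pm(v)V_2$ and $P=m_2V_2$, both modulo $V_1$, and likewise for the second body. Since $\Phi_k^i$ is homogeneous and insensitive to multiples of $V_i$, Eq.~\eqref{psik} reduces to
\be \label{twobody}
\psi_k^-=-G^{k+1}f_-^k\,X_k,\qquad\psi_k^+=-2G^{k+1}f_+^{k-1}X_k,
\ee
with $X_k=m_1m_2^k\,\Phi_k^1(V_2)+m_2m_1^k\,\Phi_k^2(V_1)$. The two infinities share the same angular profile:
\be \label{ratio}
\psi_k^+=\frac{2f_+(v)^{k-1}}{f_-(v)^k}\,\psi_k^- .
\ee
By \eqref{Nlog}, this relation also holds for $k=1$.

The function $X_k$ is never identically zero. Indeed, $j_1(V_2)^2=j_2(V_1)^2$ is a nonzero common factor, and the rest is a homogeneous rational function of $\w_1$ and $\w_2$. Its first term has a pole of order $2k+1$ at $\w_1=0$, while its second term is polynomial in $\w_1$. They cannot cancel on the interval of values that $\w_1/\w_2$ takes on the sphere.

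As $f_-(v)>0$ for $0<v<1$, the highest power of the logarithm at order $r^{-k-3}$ on $\scri^-$ is exactly $k$, for every $k\geq2$. The same is true on $\scri^+$ unless $v=1/2$. At that speed $f_+=0$ and all $\psi_k^+$ with $k\geq2$ vanish together, while $\psi_1^+$ does not.

\subsection{Newtonian limit}

At small velocities, in the center of mass frame, $\w_i\approx1$, $j_i(P)\approx M\,\ve\cdot\vec v_i$ and $j_i(c_i^+)\approx-\ve\cdot\vec c_i$. Here $M$ is the total mass and $\vec c_i$ the Newtonian log deviation. The $\ve\ve$ component of the quadrupole moment behaves at early times as $Q(t)=\frac12\alpha t^2+\beta t\log|t|+\cdots$, with
\be
\alpha=2\sum_im_i(\ve\cdot\vec v_i)^2,\qquad\beta=2\sum_im_i(\ve\cdot\vec v_i)(\ve\cdot\vec c_i).
\ee
Eq.~\eqref{r5} predicts the terms $6G^2M\beta\log^2r$ and $12G^2M\alpha\,u\log r$ in $r^5\Psi_0$.

These can be computed independently by propagating the quadrupole field on a Schwarzschild background. For $\Psi_0=\chi/r^5$ and $\ell=2$, the Bardeen-Press equation \cite{BP} in outgoing coordinates is
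\be
\partial_u\chi'-\frac12\Big(1-\frac{2GM}{r}\Big)\chi''+\Big(\frac2r-\frac{7GM}{r^2}\Big)\chi'+\frac{15GM}{r^3}\chi=0,
\ee
where primes denote $r$-derivatives. For $M=0$ the outgoing solution is $\chi=6GQ(u)$. Integrating along ingoing rays with no incoming radiation, the first correction satisfies
\be
\delta\chi'=-\frac{180G^2M}{r^2}\int_0^\infty\!ds\,\frac{Q(u-2rs)}{(1+s)^7}.
\ee
The integrals of $s/(1+s)^7$ and $s^2/(1+s)^7$ are $1/30$ and $1/60$, so that
\be
\delta\chi=-6G^2M\alpha\,r+6G^2M\beta\log^2r+\big(12G^2M\alpha\,u+\text{const}\big)\log r+\cdots .
\ee
The first term is Damour's result \cite{damour}. The other two confirm the prediction.

\subsection{Early-time tails}

The $L_u$ terms of \eqref{main} provide a check at all orders. By the recursion \eqref{rec}, the term $G^{k+1}L_u^k$ arises from integrating the tail $L_u^{k-1}/u^k$ of the shear. The relation between them is linear, because the nonlinear sources at this order lie in $\cS_{k-1}$. It determines the tail up to finitely many low harmonics.

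To evaluate it, write $1/R_i$ as a sum of outgoing multipoles as in appendix \ref{waveapp}, and multiply each profile by $\log^k|U|$. The resulting wave has highest logarithm $L_u^k/R_i$ and radiation field $(L_u^k+\cdots)/\w_i$. On a radiation field, $\partial_\mu$ acts as $-n_\mu\partial_u$. Applying the derivatives that appear in \eqref{main} gives, without a burst and up to those harmonics,
\be
\frac{C_{zz}}{q_{z\bar z}}\supset4G\,(-1)^{k-1}\frac{\log^{k-1}|u|}{u^k}\sum_i\frac{m_i(V_i\cdot\ve)^2}{\w_i}\,(n\cdot c_i^{\harm})\,(n\cdot c_i^+)^{k-1}.
\ee
This agrees, for every $k$, with the early-time tail that Fontaine obtained by a different method, Eq.~(41) of \cite{fontaine}. In that reference the vector $C_a$ equals $-c_i^{\harm}$, and the field $\mathfrak h^{\mu\nu}$ is minus the trace-reversed perturbation.

\section{Discussion and outlook} \label{discsec}

We have determined the highest power of $\log r$, and its coefficient, at every order in the expansion of $\Psi_0$ at $\scri^+$ and of $\Psi_4$ at $\scri^-$. At past null infinity the logarithms describe the drift of the incoming bodies. At future null infinity they all carry one factor of the total momentum, and their growth is governed by the same drift seen from the future radiative frame. Outgoing data never enter, because the coefficients are constant along $\scri^+$ and are fixed at spatial infinity.

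Our results do not include the subleading logarithms. In particular, one term that violates the $r^{-5}$ bound is still missing: the $O(G^3)$ part of the coefficient of $\log r/r^5$ in \eqref{r5}. It requires the third-order version of \eqref{match}, for which parity no longer removes the nonlinear sources. Once that is known, the method of section \ref{flowsec} should give the next-to-highest logarithms at all orders.

We have assumed a finite shear throughout, so the stronger peeling violation reported in \cite{radu} lies outside the class of expansions considered here. It would also be interesting to include charged bodies. The parity argument makes no use of the detailed form of the quadratic sources, and we expect \eqref{main} to persist once the Coulomb force is included in the log deviation vectors.

\appendix

\section{Waves near spatial infinity} \label{waveapp}

Let $R=|\vec x|$, $U=x^0-R$ and $\bar U=x^0+R$. In the region $|x^0|<R$, each spherical harmonic of a solution of $\Box_\eta\phi=0$ has the standard form
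\be \label{multipole}
\phi=\D_\ell\big[f(U)+g(\bar U)\big]\,Y_{\ell m},\qquad\D_\ell:=R^\ell\Big(\frac1R\partial_R\Big)^\ell\frac1R ,
\ee
with derivatives taken at fixed $x^0$. The only redundancy is $(f,g)\to(f+\pi,g-\pi)$, where $\pi$ is a polynomial of degree at most $2\ell$.

Suppose $\phi$ is homogeneous of weight $p$ up to powers of $\log\rho$. Then a power of $x\cdot\partial-p$ annihilates it. Modulo the redundancy, $f(y)$ and $g(y)$ are therefore $y^{p+\ell+1}$ times polynomials in $\log|y|$, and $\partial_L$ differentiates these logarithms. For the Weyl tensor $p\leq-3$, so any polynomial profile that occurs has degree below $2\ell$.

At the future corner $(R,U,\bar U)=(r,u,u+2r)$ and the spatial direction is $\hat n$. At the past corner $(R,U,\bar U)=(-r,u+2r,u)$ and the direction is $-\hat n$. Using $Y_{\ell m}(-\hat n)=(-1)^\ell Y_{\ell m}(\hat n)$, and writing $\D_\ell$ with $R$ replaced by $r$,
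\be \label{corners}
\phi^+=\D_\ell\big[f(u)+g(u+2r)\big]Y_{\ell m},\qquad
\phi^-=-\D_\ell\big[g(u)+f(u+2r)\big]Y_{\ell m}.
\ee
Thus $\Theta$ acts as $(f,g)\to(-g,-f)$.

The series \eqref{corners} converge for $|u|<2|r|$, and \eqref{multipole} is analytic. Hence $\phi^-=0$ implies $\phi=0$. Next, $\D_\ell[f(u)]$ contains $f(u)/r^{\ell+1}$ with a nonzero coefficient, whereas $\D_\ell[g(u+2r)]$ produces neither $L_u$ nor negative powers of $u$. Regularity of $\phi^+$ therefore forces $f$ to be a polynomial, and regularity of $\phi^-$ does the same for $g$. The redundancy then gives $\phi^+=\D_\ell[(f+g)(u)]Y_{\ell m}=-\phi^-$. This proves (W1).

For (W2), an odd solution equals $\frac12(\phi-\Theta\phi)$, so it can be represented with $f=g$. If $\partial_L\phi$ is non-radiative, $f_1:=\partial_Lf$ is a polynomial, and $f=f_0+f_1\log|y|$ with $f_0$ log-free. Then
\be
\phi^+=\Big(L_u\,\D_\ell[f_1(u)]+L_r\,\D_\ell[f_1(u+2r)]\Big)Y_{\ell m}+\lf .
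\ee
The two coefficients are equal by the redundancy, and their sum is $\partial_L\phi^+=2w^+$. This proves (W2).

\section{Logarithms in the Bondi expansion} \label{bondiapp}

The sets $\cS_d$ of section \ref{resumsec} satisfy
\be
\cS_a\,\cS_b\subset\cS_{a+b},\qquad\partial_{L_r}\cS_d\subset\cS_{d-1},\qquad\cS_{-1}=\{0\},
\ee
and they are preserved by coordinate derivatives. They are also closed under integration in $u$, up to the integration constant. Indeed, integration raises the degree only for a term proportional to $1/u$. Such a term has degree at most $d-1$, and its integral is proportional to $u^0$. Under the hypothesis of section \ref{resumsec}, every nonlinear term at order $G^k$ lies in $\cS_{k-2}$.

\subsection*{Proof of (B1)}

In the Cartesian coordinates \eqref{cart}, the wave equation for the Weyl tensor reads $\Box_\eta W^{(k)}=\Q^{(k)}$ with $\Q^{(k)}\in\cS_{k-2}$. Write $W^{(k)}=\sum_{j\geq0}\chi_j\,r^{-j-1}$, and let $\Q_j$ be the coefficient of $r^{-j-2}$ in $\Q^{(k)}$. Since $r\,\Box_\eta=(-2\partial_u\partial_r+\partial_r^2+r^{-2}D^2)\,r$, we have for $j\geq1$
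\be \label{rec}
2(\partial_{L_r}-j)\,\partial_u\chi_j=\big[(\partial_{L_r}-j)(\partial_{L_r}-j+1)+D^2\big]\chi_{j-1}-\Q_j .
\ee
For $j\neq0$, the operator $\partial_{L_r}-j$ is invertible on polynomials in $L_r$, and its inverse preserves each $\cS_d$.

Let $\mathbb P$ denote the polynomials in $u$ and $L_r$, with coefficients on the sphere, and set $Z_j=\partial_{L_r}\chi_j$. The coefficient $\chi_0$ is proportional to the second time derivative of the shear, so $Z_0=0$. Differentiate \eqref{rec} with respect to $L_r$. The source lies in $\cS_{k-3}$, and the constant of the $u$-integration lies in $\mathbb P$. Induction on $j$ gives
\be
Z_j\in\mathbb P+\cS_{k-3}.
\ee
Integrating in $L_r$, we find that $\chi_j$ is the sum of an element of $\mathbb P$, terms of degree at most $k-2$, and a series independent of $L_r$. This is (B1).

\subsection*{Proof of (B2)}

In Bondi gauge, $g_{ur}$ and the trace of $g_{AB}$ are fixed by expressions that are at least quadratic in the remaining fields. At order $G^k$ they lie in $\cS_{k-2}$. Up to terms in $\cS_{k-2}$, the other components obey
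\be \label{radial}
\begin{gathered}
W_{rArB}=-\frac r2\,\partial_r^2\big(r^{-1}g_{AB}\big),\qquad W_{ruru}=-\frac12\,\partial_r^2g_{uu},\\
W_{rurA}=-\frac1{2r}\,\partial_r\big(r^3\partial_r(r^{-2}g_{uA})\big).
\end{gathered}
\ee
On a given power of $r$, each operator in \eqref{radial} is a product of two factors $\partial_{L_r}-j$. A factor with $j=0$ occurs only for terms that are absent from the perturbation or are fixed by the shear, namely $r\,C_{AB}$ in $g_{AB}$ and $\frac12D^BC_{AB}$ in $g_{uA}$. All other coefficients are obtained from the Weyl tensor by operators that preserve $\cS_{k-1}$.

The shear is a constant plus negative powers of $u$. Its non-constant part is recovered from $\chi_0$ by two integrations of powers $u^{-3}$ or lower, which do not raise the degree. This proves (B2).

\subsection*{Conservation along null infinity}

We finally give the argument, in the spirit of \cite{CMS,kroon}, for the $u$-independence used in section \ref{coefsec}. Let $\gamma_d$ be the coefficient of $r^{-d}$ in $r^{-2}g_{AB}$, at finite $u$. For $d\geq2$, the Bondi evolution equation expresses $(\partial_{L_r}-d+1)\,\partial_u\gamma_d$ as a polynomial of total dimension $d-1$. Its factors are the news, which has dimension zero and no $L_r$, and metric coefficients of dimension between $1$ and $d-1$ \cite{CMS,GLZ}.

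Assume that each coefficient of dimension $d'<d$ has at most $d'-1$ powers of $L_r$. The polynomial then has at most $d-2$ powers. The terms of $\gamma_d$ with $d-1$ or more powers of $L_r$ are therefore independent of $u$. Those with $d$ or more powers vanish at the corner, by the counting of section \ref{coefsec}, and hence everywhere. For $d=2$ the single power vanishes as well, since the $r^{-4}$ term in $\Psi$ has no logarithm in \eqref{pastW} and \eqref{main}.

The hypersurface equations extend the bound to the other coefficients of dimension $d$. With a finite shear, they raise the power of $L_r$ only in the angular momentum aspect, where $d=2$ and the power goes from zero to one \cite{winicour,GLZ}. This completes the induction. By the first equation in \eqref{radial}, $\psi_k^\pm$ is $\frac12k(k+1)$ times the coefficient of $L_r^k$ in $(\gamma_{k+1})_{zz}/q_{z\bar z}$, and so it is constant along $\scri^\pm$.

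\begin{thebibliography}{99}

\bibitem{sachs}
R.~K.~Sachs, ``Gravitational waves in general relativity. VI. The outgoing radiation condition,'' Proc. Roy. Soc. Lond. A \textbf{264}, 309 (1961).

\bibitem{NP}
E.~Newman and R.~Penrose, ``An approach to gravitational radiation by a method of spin coefficients,'' J. Math. Phys. \textbf{3}, 566 (1962).

\bibitem{damour}
T.~Damour, ``Analytical calculations of gravitational radiation,'' in \emph{Fourth Marcel Grossmann Meeting on General Relativity}, p.~365 (1986).

\bibitem{christo}
D.~Christodoulou, ``The global initial value problem in general relativity,'' in \emph{Ninth Marcel Grossmann Meeting on General Relativity}, p.~44 (2002).

\bibitem{kehrberger}
L.~Kehrberger, ``The case against smooth null infinity IV: Linearized gravity around Schwarzschild---an overview,'' Phil. Trans. Roy. Soc. Lond. A \textbf{382}, 20230039 (2024).

\bibitem{winicour}
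J.~Winicour, ``Logarithmic asymptotic flatness,'' Found. Phys. \textbf{15}, 605 (1985).

\bibitem{CMS}
P.~T.~Chru\'sciel, M.~A.~H.~MacCallum and D.~B.~Singleton, ``Gravitational waves in general relativity. XIV. Bondi expansions and the polyhomogeneity of Scri,'' Phil. Trans. Roy. Soc. Lond. A \textbf{350}, 113 (1995).

\bibitem{kroon}
J.~A.~Valiente Kroon, ``Logarithmic Newman-Penrose constants for arbitrary polyhomogeneous space-times,'' Class. Quant. Grav. \textbf{16}, 1653 (1999).

\bibitem{GLZ}
M.~Geiller, A.~Laddha and C.~Zwikel, ``Symmetries of the gravitational scattering in the absence of peeling,'' JHEP \textbf{12}, 081 (2024).

\bibitem{BC}
G.~Boschetti and M.~Campiglia, ``Peeling-violating coefficients in classical gravitational scattering,'' arXiv:2603.22681.

\bibitem{BC2}
G.~Boschetti and M.~Campiglia, ``An asymptotic proof of the classical log soft graviton theorem,'' arXiv:2603.09844.

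\bibitem{sahoosen}
B.~Sahoo and A.~Sen, ``Classical and quantum results on logarithmic terms in the soft theorem in four dimensions,'' JHEP \textbf{02}, 086 (2019).

\bibitem{SSS}
A.~P.~Saha, B.~Sahoo and A.~Sen, ``Proof of the classical soft graviton theorem in $D=4$,'' JHEP \textbf{06}, 153 (2020).

\bibitem{CR}
G.~Comp\`ere and S.~Robert, ``A proof of conservation laws in gravitational scattering: tails and breaking of peeling,'' arXiv:2603.08705.

\bibitem{CFLN}
G.~Comp\`ere, D.~Fontaine, W.-B.~Liu and K.~Nguyen, ``Gravitational multipoles, antipodal matching relations, and the logarithmic soft graviton theorem,'' arXiv:2609.39253.

\bibitem{ADH}
F.~Alessio, P.~Di Vecchia and C.~Heissenberg, ``Logarithmic soft theorems and soft spectra,'' JHEP \textbf{11}, 124 (2024).

\bibitem{KKMSS}
D.~Karan, B.~Khatun, R.~Mahajan, B.~Sahoo and A.~Sen, ``All-orders classical soft graviton theorems in the Newtonian limit and beyond,'' arXiv:2610.07134.

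\bibitem{fontaine}
D.~Fontaine, ``All-order logarithmic tails from gravitational scattering,'' arXiv:2612.28807.

\bibitem{GR}
W.~D.~Goldberger and A.~Ross, ``Gravitational radiative corrections from effective field theory,'' Phys. Rev. D \textbf{81}, 124015 (2010).

\bibitem{CGW}
G.~Comp\`ere, S.~E.~Gralla and H.~Wei, ``An asymptotic framework for gravitational scattering,'' Class. Quant. Grav. \textbf{40}, 205018 (2023).

\bibitem{BC1}
G.~Boschetti and M.~Campiglia, ``Log translation invariance of log soft gravitational radiation,'' JHEP \textbf{10}, 105 (2025).

\bibitem{penrose}
R.~Penrose, ``A spinor approach to general relativity,'' Annals Phys. \textbf{10}, 171 (1960).

\bibitem{BP}
J.~M.~Bardeen and W.~H.~Press, ``Radiation fields in the Schwarzschild background,'' J. Math. Phys. \textbf{14}, 7 (1973).

\bibitem{radu}
S.~De Angelis, A.~Herderschee, R.~Roiban and F.~Teng, ``Asymptotic simplicity and scattering in general relativity from quantum field theory,'' arXiv:2511.10637.

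\end{thebibliography}
\end{document}
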